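# The structure of the quantum cohomology ring of the quot schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a vector bundle of rank $r\ge 2$ on a smooth complex projective curve $C$ of any genus. For every $n$, we determine the genus zero Gromov–Witten theory of the scheme $\mathrm{Quot}(E,n)$ of quotients of length $n$. We prove a mirror theorem, and we present the big quantum cohomology ring by generators and relations. The relations deform the Mumford relations and are governed by a Seiberg–Witten curve. As a corollary, the fibrewise quantum ring at $q=1$ is the product of the cohomology rings of the varieties $C^{(n_1)}\times\cdots\times C^{(n_r)}$ with $\sum n_a=n$.

## 1 Introduction

Fix a smooth complex projective curve $C$ of genus $g$, a vector bundle $E$ of rank $r\ge2$ on $C$, and an integer $n\ge1$. The quot scheme $X=\mathrm{Quot}(E,n)$ is a smooth projective variety of dimension $rn$. It carries the universal sequence
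$$0\to\mathcal S\to E\to\mathcal F\to0\qquad\text{on }X\times C .$$
Twisting $E$ by a line bundle does not change $X$, so we assume $l:=\deg E\ge0$.

Mochizuki [Mo] studied the ring $H^*(X)$ by a splitting principle, and showed that it is generated by the Künneth components of the universal Chern classes. Additive bases were later found in [MaN], [JL] and [LO]. The Mumford relations, which say that the tautological bundles $H^0(\mathcal F\otimes L)$ have rank $n$, are complete for $g=0$ (see [Ga], [LO]). Toda [To] decomposed the derived category of $X$ into those of products of symmetric powers of $C$.

Much less is known about the quantum cohomology. Bertram and Thaddeus [BT] studied the rank one case $C^{(n)}$. For $n=1$ the variety $X$ is a projective bundle. For $g=0$ it is a zero locus in a product of Grassmannians [St], to which general mirror theorems apply. For $g\ge1$ and $n\ge2$ we know of no earlier computation. In general $X$ is not Fano, and the natural torus action has neither isolated fixed points nor isolated one-dimensional orbits.

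This paper treats all $g$, $r$ and $n$. There are two Novikov variables. The variable $q$ counts lines in the fibres of the support morphism $X\to C^{(n)}$, and $s$ records the degree in $C^{(n)}$. We first show that an explicit series, made from Hilbert schemes of points on $C\times\mathbb A^1$, lies on the Givental cone of $X$ (Theorem 3.5). This determines all genus zero descendant invariants.

We then find the ring. Write $c_x(W)=\prod(x-w_i)$ for a class with Chern roots $w_i$. Let $K$ be the canonical class of $C$, and let $R\Gamma$ be the push-forward along $C$. Put $Y(x)=c_x(\mathcal S)$, allowing formal Chern classes beyond the rank, and let $y(x)$ be its restriction to a point of $C$. At one distinguished point of the big quantum cohomology, the relations say that the following two series in $x^{-1}$ are polynomials in $x$:
$$Y(x+K/2)+q\,\frac{c_{x+K/2}(E)}{Y(x-K/2)},\tag{1.1}$$
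$$\Big(1-\frac{qx^r}{y(x)^2}\Big)^{2g-2}c_x\big(R\Gamma(\mathcal F\otimes\mathcal L)\big)+(-1)^n s\,q^{\,n-k}\,c_x\big(R\Gamma(\mathcal S\otimes\mathcal L\otimes K_C)\big).\tag{1.2}$$
Here $\mathcal L$ is the Poincaré bundle of any degree $k\ge 2g-1$. The first condition eliminates the Chern classes beyond the rank. The second is the quantum Mumford relation. These relations are complete once $q$ is inverted, and an explicit deformation of them presents the whole big quantum cohomology ring (Theorem 4.1).

For $s=0$ the distinguished point is the origin, and we obtain a ring isomorphism (Corollary 4.7)
$$QH^*(X,\mathbb C)\big|_{s=0,\;q=1}\simeq\prod_{n_1+\cdots+n_r=n}H^*\big(C^{(n_1)}\times\cdots\times C^{(n_r)},\mathbb C\big).$$
The factors are those of Toda's decomposition.

**Remark 1.1.** As for non-Fano toric varieties, the parameters of the presentation differ from the flat coordinates by a mirror map, which is computed recursively. Since $q$ is inverted, we make no claim about the completeness of the classical Mumford relations.

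Several ideas come from earlier work. The $I$-function is defined as in quasimap theory [CK], [Nes], using the quot schemes on surfaces of [OP]. We do not use quasimap wall-crossing. Instead we control poles by shift operators, in the spirit of [I1] and [Ok]. The expression (1.1) is Nekrasov's $qq$-character [Nek]. The period calculation in Subsection 4.3 is modelled on Seiberg–Witten theory [Mat], [NO], [NY], whose link with vortex moduli spaces is familiar in physics [HT].

## 2 Preliminary

### 2.1 Notation

- Cohomology has rational coefficients unless otherwise stated. The degree of a class is half its cohomological degree. All algebras are supercommutative, and parameters attached to odd classes are odd.
- For a $K$-class $W$ of rank $m$, we put $c_x(W)=\sum_i(-1)^ic_i(W)x^{m-i}$. The equivariant Euler class is $e(W)$.
- A series in $x$ is called *polynomial* if it contains no negative power of $x$. A prime on such a series denotes $\partial_x$.
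- $\chi$ is the character of $\mathbb C^*$ with $c_1(\chi)=z$. For $d\in\mathbb Z$ we put
$$\langle W\rangle_d=\prod_{c\le d}e(W\chi^c)\Big/\prod_{c\le0}e(W\chi^c).$$
- We put $h(x)=x\log x-x$.

Let $N$ be a family of line bundles on $C$ with first Chern class $\mathbf w$. Grothendieck–Riemann–Roch gives
$$e(R\Gamma N)=\exp\int_Ch(\mathbf w-K/2),\qquad c_x(R\Gamma N)=\exp\Big(-\int_Ch(x-\mathbf w+K/2)\Big),\tag{2.1}$$
where $h$ is expanded about the $H^0(C)$-component of its argument. For any $W$, the splitting principle then gives
$$\partial_x\log c_x(R\Gamma W)=-\int_C\log c_{x+K/2}(W).\tag{2.2}$$

### 2.2 Quot scheme

#### 2.2.1 Tautological classes

Let $\mathbb D$ be the free algebra on the symbols
$$p_i=k_i!\int_C\gamma_i\,\mathrm{ch}_{k_i}(\mathcal S).$$
Here $k_i\ge1$, the class $\gamma_i$ runs through a homogeneous basis of $H^*(C)$, and the constant $\int_Cc_1(\mathcal S)=l-n$ is omitted. An element $f\in\mathbb D$ has a value $f(S)$ on any family $S$ of sheaves of rank $r$ and degree $l-n$ on $C$.

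Let $\mathbb A\subset\mathbb D$ be generated by the $p_i$ with $k_i\le r$. Equivalently, it is generated by the Künneth components of $c_1(\mathcal S),\dots,c_r(\mathcal S)$. The map $\mathbb A\to H^*(X)$ is surjective [Mo, §4.2]. Fix homogeneous $f_\alpha\in\mathbb A$ which map to a basis.

To parameters $t_i$ we attach the polynomial $\mathbf t(x)=\sum t_i\gamma_ix^{k_i}$. Only finitely many $t_i$ are used at a time.

#### 2.2.2 Novikov variables

A curve class $\beta$ is recorded by the monomial $s^dq^j$, where
$$d=-\int_{\beta\times \mathrm{pt}}c_1(\mathcal S),\qquad j=nd-\int_{\beta\times C}\mathrm{ch}_2(\mathcal S).$$
The same formulas define $(d,j)$ for a sheaf on $C\times\mathbb P^1$. The degree of $\beta$ in a Grothendieck embedding is a linear function of $(d,j)$. Rational curves have $d,j\ge0$ (see the proof of Lemma 3.1).

By Riemann–Roch, the grading by $c_1(X)$ is
$$\deg q=r,\qquad\deg s=(2-r)n-l-r(g-1).$$
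We put $\deg z=1$ and $\deg t_i=1-\deg p_i$. All our series are homogeneous.

#### 2.2.3 Torus action and the fixed components

By deformation invariance we may assume $E=\bigoplus_{a=1}^rL_a$ with $\deg L_a\ge0$. The torus $\mathbb T=(\mathbb C^*)^r$ acts on $L_a$ with weight $\lambda_a$. Put $H=H^*_{\mathbb T}(X)$ and $\mathbb K=\mathbb Q(\lambda)$. The classes $f_\alpha(\mathcal S)$ form a basis of $H$ over $\mathbb Q[\lambda]$.

The fixed components are $F=\prod_aC^{(n_a)}$ with $\sum n_a=n$. On $F\times C$ we have $\mathcal S=\bigoplus\mathcal M_a$, where $\mathcal M_a\subset L_a$ has degree $m_a=\deg L_a-n_a$. Put $\mathbf J=\prod_a\mathrm{Pic}^{m_a}(C)$ and $\mathbf v_a=c_1(\mathcal M_a)$. The $H^0(C)$-component of $\mathbf v_a$ is
$$v_a=\lambda_a-\eta_a,$$
where $\eta_a$ is the class of the divisors containing a given point. The other components come from $\mathbf J$. We put
$$W_{ab}=R\Gamma(\mathcal M_a^{-1}L_b),\qquad V_{ab}=R\Gamma(\mathcal M_a^{-1}\mathcal M_b).$$
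The normal bundle of $F$ is $\sum_{a\ne b}(W_{ab}-V_{ab})$. A rational curve in $F$ with $\eta_a$-degrees $d_a$ has the monomial
$$s^{\mathbf d}:=\prod s_a^{d_a},\qquad s_a=s\,q^{\,n+m_a}.$$

### 2.3 Gromov–Witten theory

We use the genus zero theory of $X$, ordinary or equivariant. We also use the theory of $F$, ordinary or twisted by the inverse Euler class of the normal bundle. In each case $\star_\tau$ is the quantum product, and $M(\tau)$ is the fundamental solution:
$$(M(\tau)\alpha,\alpha')=(\alpha,\alpha')+\sum_{\beta,m}\frac{s^dq^j}{m!}\Big\langle\alpha,\tau,\dots,\tau,\frac{\alpha'}{z-\psi}\Big\rangle_{0,m+2,\beta}.$$
For the twisted theory we write $M_F$. On $F$ we allow coefficients in $\mathbb K((z))$, and we may treat the $s_a$ as independent variables. Let $\mathfrak m$ be the ideal generated by the Novikov variables and the formal parameters.

**Definition 2.1.** A series $G$ *lies on the cone* if $G=M(\tau)u$, where $\tau\equiv0$ and $u\equiv1$ modulo $\mathfrak m$, the class $\tau$ is even and independent of $z$, and $u$ has no negative power of $z$.

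The series $\tau$ and $u$ are determined recursively by $G$. Consider operators $D=z\delta+\alpha$ of the following three kinds:

- $z\partial_{t_i}$;
- $D_a=zs_a\partial_{s_a}+\eta_a$, on $F$;
- multiplication by a class $\alpha$ from $\mathbf J$, on $F$.

They satisfy
$$D\circ M(\tau)=M(\tau)\circ\big(z\delta+(\alpha+\delta\tau)\star_\tau\big).\tag{2.3}$$
The three cases follow from the quantum differential equation, the divisor equation, and the absence of rational curves in $\mathbf J$. The next lemma is standard [CG], [IK].

**Lemma 2.2.** *Let $\phi$ be an even polynomial in $z$ and these operators. Suppose that its coefficients lie in an ideal $\mathfrak a\subset\mathfrak m$ preserved by the derivations which occur. If $G$ lies on the cone, so does $e^{\phi/z}G$. On $F$, the same holds for power series in $z$ and the $D_a$.*

*Proof.* By (2.3), $\phi M(\tau)u=M(\tau)\tilde u$, where $\tilde u$ is a differential expression in $\tau$ and $u$. Solve
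$$\partial_\epsilon\tau=(\tilde u\star_\tau u^{-1})|_{z=0},\qquad z\partial_\epsilon u=\tilde u-\partial_\epsilon\tau\star_\tau u$$
in powers of $\epsilon$. Then $z\partial_\epsilon(M(\tau)u)=\phi M(\tau)u$. The coefficient of $\epsilon^m$ lies in $\mathfrak a^m$, so we may put $\epsilon=1$. Power series are allowed because $z$ and $D_a$ act topologically nilpotently. ∎

We use four known results.

**(A) Symmetric products.** The series $\sum_{\mathbf d\ge0}s^{\mathbf d}\prod_a\langle W_{aa}\rangle_{d_a}^{-1}$ lies on the untwisted cone of $F$.

Indeed, for large $N$ the variety $C^{(N)}$ is a projective bundle over the Jacobian, and [IK, Theorem 1.1] applies. The variety $C^{(n_a)}$ is a complete intersection of divisors of class $\eta$ in $C^{(N)}$. The quantum Lefschetz theorem [CG], [Co] and the product formula then give (A).

**(B) Quantum Riemann–Roch** [CG], [CCIT]. Twisting by a multiplicative class $\prod\mathsf c(x)$ in the Chern roots $x$ of a $K$-class multiplies the cone by $\prod e^{-G(x)}$, where $G(x)-G(x-z)=\log\mathsf c(x)$. Here $\log\mathsf c$ is divisible by a formal parameter, and $zG$ is a polynomial in $x,z$ at each order in this parameter.

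**(C) Restriction** [Br], [FL], [I3]. The Laurent expansion at $z=0$ of $M(\tau)1|_F$ lies on the twisted cone of $F$.

Let $\sigma_F(\tau)$ be its parameter. Modulo $(q,s)$ it equals $\tau|_F$. Differentiating in $\tau$ gives
$$M(\tau)=\Big(\bigoplus_FM_F(\sigma_F(\tau))\Big)\circ R,\tag{2.4}$$
where $R$ and $R^{-1}$ have no pole at $z=0$.

**(D) Shift operators** [I1, §3], [I2, §2]. For $\mu\in\mathbb Z^r$ put
$$(\mathrm{Sh}_\mu G)|_F=s^{\mu}\prod_{a\ne b}\langle W_{ab}-V_{ab}\rangle_{\mu_a-\mu_b}^{-1}\cdot G|_F(\lambda-\mu z).$$
Then $\mathrm{Sh}_{-\mu}=\mathrm{Sh}_\mu^{-1}$, and $M(0)^{-1}\mathrm{Sh}_\mu M(0)$ preserves $H[z][[q,s]][(qs)^{-1}]$.

## 3 The mirror theorem

### 3.1 The $I$-function

Let $\mathbb C^*$ act on $\mathbb P^1$ with tangent weight $z$ at $0$. Put $\overline U=C\times\mathbb P^1$ and $U=C\times\mathbb A^1$. For $\mu\in\mathbb Z^r$ put
$$E_\mu=\bigoplus_aL_a\boxtimes\mathcal O(-\mu_a[0]).$$
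Let $\mathcal Q_\mu(d,j)$ be the quot scheme of subsheaves $S\subset E_\mu$ which have invariants $(d,j)$ and colength $n$ on a general fibre $C$. By Serre duality $\mathrm{Ext}^2(S,E_\mu/S)=0$. Hence $\mathcal Q_\mu(d,j)$ has a virtual class, with tangent complex $R\mathrm{Hom}(S,E_\mu/S)$ (see [OP]).

Let $\mathcal Q^\circ(d,j)$ be the open and closed part of $\mathcal Q_0(d,j)^{\mathbb C^*}$ where the quotient is flat over $\mathbb P^1\setminus0$. Restriction to $C\times\infty$ gives a map $\mathrm{ev}$ to $X$. For $f\in\mathbb D$ we define
$$I_f=\sum_{d,j}s^dq^j\,\mathrm{ev}_*\frac{f(S|_{C\times0})\cap[\mathcal Q^\circ(d,j)]^{\rm vir}}{e(N^{\rm vir})}\ \in H((z^{-1}))[[q,s]].$$
Modulo $(q,s)$ it equals $f(\mathcal S)$.

To write it explicitly, fix $F$ and regard the $v_a$ as independent equivariant parameters. On the product of Hilbert schemes $U^{[\mathbf j]}=\prod_aU^{[j_a]}$, put $S_a=\mathcal M_a\otimes I_{Z_a}$ and $S=\bigoplus S_a$. Put
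$$\mathrm{Ob}=\sum_{a,b}\mathrm{Ext}^2(\mathcal M_a\otimes\mathcal O_{Z_a},L_b)-\sum_{a\ne b}\big(R\mathrm{Hom}(\mathcal M_a,\mathcal M_b)-R\mathrm{Hom}(S_a,S_b)\big).$$
This class is computed on $\overline U$, and depends only on a neighbourhood of the $Z_a$. Integrating by $\mathbb C^*$-localization, we define
$$Z_f(v)=\sum_{\mathbf j}q^{|\mathbf j|}\int_{U^{[\mathbf j]}}e(\mathrm{Ob})\,f(S|_{C\times0}),\qquad
\Gamma_{\mathbf d}=\frac{\prod_{a\ne b}\langle V_{ab}\rangle_{d_a-d_b}}{\prod_{a,b}\langle W_{ab}\rangle_{d_a}}.$$

**Lemma 3.1.** *We have*
$$I_f|_F=\sum_{\mathbf d\ge0}s^{\mathbf d}\,\Gamma_{\mathbf d}\,Z_f(\lambda-\eta-\mathbf dz),\tag{3.1}$$
$$\sum_{d,j}s^dq^j\int_{[\mathcal Q_\mu(d,j)]^{\rm vir}}f(S|_{C\times0})\,\tilde f(S|_{C\times\infty})=\big(\mathrm{Sh}_\mu I_f(z),\,I_{\tilde f}(-z)\big).\tag{3.2}$$

*Proof.* A $\mathbb T$-fixed subsheaf is a direct sum of subsheaves of rank one. A $\mathbb C^*$-invariant ideal on $U$ is an increasing chain of ideals of $\mathcal O_C$. Finitely many of them are zero, and the others define nested divisors. The same description holds in families.

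Hence the $\mathbb T\times\mathbb C^*$-fixed scheme is a disjoint union of smooth varieties $F\times(\overline U^{[\mathbf j]})^{\mathbb C^*}$, indexed also by $\mathbf d,\mathbf d'\ge0$. On such a variety
$$S=\bigoplus_a\mathcal M_a'\otimes I_{Z_a},\qquad\mathcal M'_a=\mathcal M_a\boxtimes\mathcal O\big(-(\mu_a+d_a)[0]-d'_a[\infty]\big).$$
Its monomial is $q^{|\mathbf j|}s^{\mu+\mathbf d+\mathbf d'}$. In particular $\mathcal Q_0(d,j)$ is empty unless $d,j\ge0$. This applies to rational curves in $X$.

The virtual tangent space is
$$R\mathrm{Hom}(\mathcal M',E_\mu)-R\mathrm{Hom}(\mathcal M',\mathcal M')+T\overline U^{[\mathbf j]}-\mathrm{Ob},$$
where $\mathrm{Ob}$ is now formed from $\mathcal M'$ and $E_\mu$. The $\mathrm{Ext}^2$-terms with $a=b$ have positive $\mathbb C^*$-weights over $0$ and negative ones over $\infty$. So the fixed part is the tangent space of the fixed variety, and its virtual class is its fundamental class.

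The first two terms contribute the inverse Euler class of the normal bundle of $F$, multiplied by
$$\prod_{a\ne b}\langle W_{ab}-V_{ab}\rangle^{-1}_{\mu_a-\mu_b}\cdot\Gamma_{\mathbf d}(\lambda-\mu z,z)\,\Gamma_{\mathbf d'}(\lambda,-z).$$
The other terms split into contributions from $0$ and from $\infty$. Virtual localization [GP] gives both formulas. ∎

### 3.2 Some lemmas

**Lemma 3.2.** $M(0)^{-1}I_f\in H[z,z^{-1}][[q,s]]$.

*Proof.* The coefficients of $I_f$ and $M(0)^{\pm1}$ are rational in $(\lambda,z)$. Their expansions at $z=\infty$ are polynomial in $\lambda$, so none of their polar divisors is independent of $z$. The remaining poles lie on $z=0$ and on the hyperplanes
$$\lambda_a-\lambda_b+cz=0,\qquad c\in\mathbb Z\setminus\{0\}.$$
For $I_f$ this follows from (3.1). For $M(0)$ and its adjoint it follows from virtual localization. Indeed, a nonzero weight of $\psi$ at a fixed stable map is a normal weight of some $F$ divided by an integer.

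The left side of (3.2) has coefficients in $\mathbb Q[\lambda,z]$. For $\mu=0$, the matrix $(I_{f_\alpha}(z),I_{f_\beta}(-z))$ reduces to the Poincaré pairing modulo $(q,s)$. So it is invertible over $\mathbb Q[\lambda,z][[q,s]]$. By (3.2) again, $\mathrm{Sh}_\mu I_f$ is a combination of the $I_{f_\alpha}$ over $\mathbb Q[\lambda,z][[q,s]][(qs)^{-1}]$.

Consequently $G=M(0)^{-1}\mathrm{Sh}_\mu I_f$ has no pole on $\lambda_a=\lambda_b$. Now
$$M(0)^{-1}I_f=\big(M(0)^{-1}\mathrm{Sh}_{-\mu}M(0)\big)G .$$
By (D), the right side is obtained from the coordinates of $G(\lambda+\mu z)$ by a matrix with polynomial coefficients. It therefore has no pole on $\lambda_a-\lambda_b+(\mu_a-\mu_b)z=0$. Since $\mu$ is arbitrary, only $z=0$ remains. ∎

Let $I(t)$ and $Z(t)$ be the series with insertion $f=\exp(\sum t_ip_i/z)$. Put
$$\mathcal R=H^*(\mathbf J)[\lambda,v,(v_a-v_b)^{-1}],\qquad\widehat{\mathcal R}=H^*(\mathbf J)\otimes\mathbb K[[\eta]].$$
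We embed $\mathcal R$ in $\widehat{\mathcal R}$ by $v=\lambda-\eta$, and expand all series at $z=0$.

**Lemma 3.3.** *We have $Z(t)=\exp(\mathcal E/z)$, where $\mathcal E\in\mathcal R[[z]][[q,t]]$ and $\mathcal E|_{q=0}=\sum_a\int_C\mathbf t(\mathbf v_a)$.*

*Proof.* Let $\mathrm{pr}$ be the projection to $C$. Then
$$\mathrm{ch}(S|_{C\times0})=\sum_ae^{\mathbf v_a}-(1-e^{-z})\sum_ae^{\mathbf v_a}\,\mathrm{ch}(\mathrm{pr}_*\mathcal O_{Z_a}).\tag{3.3}$$
Hence $Z(t)=\exp\big(\sum_a\int_C\mathbf t(\mathbf v_a)/z\big)\,Z^0$, where the integrand of $Z^0$ is a power series in $z$.

The same formula defines this integrand on the compact variety $\overline U^{[\mathbf j]}$. The resulting generating series has no pole at $z=0$ and is $1$ modulo $q$. By localization it factors as $Z^0Z^\infty$.

Now insert also the class $\sum_a\int_{\overline U}\mathrm{ch}_2(\mathcal O_{Z_a})\,[C\times0]$. On a fixed variety it equals $z$ times the length over $0$. The new generating series is $(zq\partial_qZ^0)Z^\infty$, and again has no pole. Dividing, we see that $zq\partial_q\log Z^0$ has no pole. ∎

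It follows that $f(z\partial_t)Z(t)/Z(t)$ has no pole at $z=0$. Its value there is $\nu(f)$, where $\nu$ is the ring homomorphism
$$\nu:\mathbb D\to\mathcal R[[q,t]],\qquad\nu(p_i)=\partial_{t_i}\mathcal E_0,\qquad\mathcal E_0:=\mathcal E|_{z=0}.$$

**Lemma 3.4.** *The series $I(t)|_F$ lies on the twisted cone of $F$.*

*Proof.* Treat the $s_a$ as independent. The operator $D_a$ multiplies the term of degree $\mathbf d$ by $\eta_a+d_az$.

For each class $W_{ab}$ or $V_{ab}$ with $a\ne b$, replace the Euler class by $\prod(1+\epsilon x/(\lambda_b-\lambda_a))$. Here $x$ runs through the Chern roots with $\lambda=0$. The operator in (B) is then multiplication by $e^{-\phi(\eta)/z}$, with $\phi\in\epsilon H^*(\mathbf J)\otimes\mathbb K[\eta,z][[\epsilon]]$.

Apply $e^{-\phi(\eta)/z}e^{\phi(D)/z}$ to the series in (A). By Lemma 2.2 and (B), the result lies on the $\epsilon$-twisted cone. By the difference equation in (B), it equals $\sum s^{\mathbf d}\Gamma_{\mathbf d}$ formed with the modified Euler classes.

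The coefficient of each monomial in $s_a$ and $z$ is polynomial in $\epsilon$. The twisted invariants are also polynomial in $\epsilon$. The same then holds for the series $\tau,u$ of Definition 2.1, so we may put $\epsilon=1$. Rescaling the $s_a$ restores the true Euler classes. Thus $\sum s^{\mathbf d}\Gamma_{\mathbf d}$ lies on the twisted cone.

By (3.1), applying $\exp(\mathcal E(\lambda-D)/z)$ to this series gives $I(t)|_F$. We conclude by Lemma 2.2, and then put $s_a=sq^{n+m_a}$. ∎

### 3.3 The theorem

Introduce parameters $w_\alpha$ of degree $1-\deg f_\alpha$, and put $\Phi=\sum w_\alpha f_\alpha$. Let $I(t,w)$ be the series with insertion $\exp\big((\Phi+\sum t_ip_i)/z\big)$.

**Theorem 3.5.** *The series $I(t,w)$ lies on the cone of $X$:*
$$I(t,w)=M(\tau)u,\qquad\tau\in H[[q,s,t,w]],\quad u\in H[z][[q,s,t,w]].$$
*For $\lambda=0$ and $t=0$, the map $w\mapsto\tau(w)$ is an invertible change of coordinates over $\mathbb Q[q][[s]]$, and $\tau(0)$ is divisible by $s$.*

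*Proof.* First let $w=0$. Let $\sigma_F$ be the parameter of $I(t)|_F$ given by Lemma 3.4. The map $\tau\mapsto(\sigma_F(\tau))_F$ is formally invertible over $\mathbb K$. So there is $\tau\in H\otimes\mathbb K[[q,s,t]]$ with $\sigma_F(\tau)=\sigma_F$ for all $F$. By (2.4), the series
$$u=M(\tau)^{-1}I(t)=\big(M(\tau)^{-1}M(0)\big)\big(M(0)^{-1}I(t)\big)$$
has no pole at $z=0$.

The second factor has coefficients in $H[z^{\pm1}]$ by Lemma 3.2. By the quantum differential equation, the first factor is a series in $q,s,\tau$ with coefficients in $\mathrm{End}(H)[z^{-1}]$. It equals $1-\tau/z$ up to terms of order at least two.

Suppose that the terms of $\tau$ of $\mathfrak m$-adic order less than $N$ have coefficients in $H$. Then the terms of order $N$ satisfy $u_N+\tau_N/z\in H[z^{\pm1}]$, coefficient by coefficient. Hence $\tau_N$ has coefficients in $H$, and $u_N$ has coefficients in $H[z]$. This proves the case $w=0$ by induction.

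Since $I(t,w)=e^{\Phi(z\partial_t)/z}I(t)$, Lemma 2.2 gives the general case.

Modulo $(q,s)$ we have $\tau=\Phi(\mathcal S)+\sum t_ip_i(\mathcal S)$. By homogeneity, the coefficient of each monomial in $s,w$ is polynomial in $q$. Also $\tau(0)|_{s=0}=0$, because $\deg\tau=1<\deg q$. The Jacobian at $s=w=0$ is homogeneous and is the identity modulo $q$, so it is invertible over $\mathbb Q[q]$. ∎

The matrix with columns $z\partial_{w_\alpha}I$ has $M(\tau)$ as its negative Birkhoff factor. So formula (3.1) determines all genus zero descendant invariants of $X$.

### 3.4 A corollary

Define a ring homomorphism $\kappa$ from $\mathbb D$ to the quantum ring at $\tau(t,w)$ by
$$\kappa(p_i)=\partial_{t_i}\tau .$$
Then $\kappa(f)\equiv f(\mathcal S)$ modulo $(q,s)$. By (2.3),
$$M(\tau)^{-1}f(z\partial_t)I\equiv\kappa(f)\star_\tau u\pmod z.\tag{3.4}$$

Now take $w=0$, and put $\mathcal T_F=M_F(\sigma_F)\,H^*(F)\otimes\mathbb K[[z]][[q,s,t]]$. For $\phi\in\widehat{\mathcal R}[[z]][[q,s,t]]$, put
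$$[\phi]=\sum_{\mathbf d\ge0}s^{\mathbf d}\,\Gamma_{\mathbf d}\cdot\big(\phi\,Z(t)\big)\big|_{\eta\mapsto\eta+\mathbf dz}.$$
This is $\phi(D)I(t)|_F$, computed with independent $s_a$. It lies in $\mathcal T_F$ by (2.3).

**Corollary 3.6.** *Let $f\in\mathbb D[\lambda][[q,s,t]]$. If $[\nu(f)]\in z\mathcal T_F$ for every $F$, then $\kappa(f)=0$ at $w=0$.*

*Proof.* We have $f(z\partial_t)I(t)|_F\equiv[\nu(f)]$ modulo $z\mathcal T_F$. Apply (2.4) and (3.4). ∎

## 4 The structure of the quantum cohomology ring

### 4.1 Statement

Put
$$Y(x)=c_x(\mathcal S),\qquad\mathbf P(x)=c_{x+K/2}(E)\,e^{-\mathbf t''(x)}.$$
The coefficients of $Y$ lie in $H^*(C)\otimes\mathbb D$. Let $y$ and $P$ be the $H^0(C)$-components of $Y$ and $\mathbf P$, and put $\rho=qP/y^2$.

Let $\mathcal L$ be the Poincaré bundle on $C\times\mathrm{Pic}^k(C)$, normalized at a point of $C$, and put $\mathbf c=c_1(\mathcal L)$. With $\mathcal F=E-\mathcal S$, formula (2.2) defines the series
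$$Q^+=(1-\rho)^{2g-2}\,e^{\int_C\mathbf t'(x-\mathbf c)}\,c_x\big(R\Gamma(\mathcal F\otimes\mathcal L)\big),\qquad Q^-=c_x\big(R\Gamma(\mathcal S\otimes\mathcal L\otimes K_C)\big).$$
Consider two conditions.

**(R1)** $\ Y(x+K/2)+q\,\mathbf P(x)/Y(x-K/2)$ is polynomial.

**(R2)** $\ Q^++(-1)^ns\,q^{\,n-k}\,Q^-$ is polynomial for every $k\ge2g-1$.

The polynomial part $\mathbf A(x)$ of $Y(x)$ has coefficients in $H^*(C)\otimes\mathbb A$. By iteration in $q$, (R1) has a unique solution $Y$ with a given polynomial part. By homogeneity, its coefficients are polynomial in $q$ at each order in $t$.

Substitute this solution in (R2). Then put $\lambda=0$ and $t_i=\partial\Phi/\partial p_i$, using right derivatives. Let
$$\mathcal I\subset\mathbb A[q^{\pm1}][[s,w]]$$
be the ideal generated by the Künneth components, along $\mathrm{Pic}^k(C)$, of the coefficients of the negative powers of $x$. For $w=0$ the two conditions are those of (1.1) and (1.2).

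**Theorem 4.1.** *The map $\kappa$ induces a ring isomorphism*
$$\mathbb A[q^{\pm1}][[s,w]]\big/\mathcal I\ \simeq\ \big(H^*(X)[q^{\pm1}][[s,w]],\ \star_{\tau(w)}\big).$$
*Without inverting $q$, the quantum ring is the quotient of $\mathbb A[q][[s,w]]$ by its intersection with $\mathcal I$.*

By Theorem 3.5 this is the whole big quantum cohomology. The small ring is obtained at the unique solution $w=w(q,s)$ of $\tau(w)=0$.

We rewrite (R1) for use in the proof. Put
$$\mathbf y=Y\cdot\Big(1+\frac K2\,\partial_x\log(1-\rho)\Big),\qquad\sqrt D=y(1-\rho).$$
Since $K^2=0$, the expression in (R1) differs from $\mathbf y+q\mathbf P/\mathbf y$ by $\frac K2(y+qP/y)'$. So (R1) implies
$$\mathbf y+q\mathbf P/\mathbf y=\mathbf T(x),\qquad\mathbf T\text{ polynomial}.\tag{4.1}$$
This is the Seiberg–Witten curve, with coefficients in the cohomology of $C$.

### 4.2 The first relation

In Subsections 4.2–4.4 we work equivariantly, with $w=0$ and with free parameters $t$. We fix a component $F$. We write $\mathrm{Res}_a$ for the residue at $x=v_a$, taken after expanding in $z$, $q$, $t$ and the nilpotent classes.

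**Lemma 4.2.** *The series $\nu(Y)$ satisfies (R1). Moreover*
$$\log\nu(Y)=\sum_a\log(x-\mathbf v_a)+\varphi'(x),\qquad q\partial_q\mathcal E_0=\int_C\Big(\sum_a\frac{\mathbf v_a^2}2-\nu(\mathrm{ch}_2\,\mathcal S)\Big).\tag{4.2}$$
*Here $\varphi$ is divisible by $q$. Each of its coefficients in $(q,t)$ is a rational function of $x$ which vanishes at $\infty$ and has poles only at the $v_a$.*

*Proof.* The second equality follows from (3.3). For the first, put $Y_a=c_x(S_a)$. Then
$$\log Y_a=\log(x-\mathbf v_a)-\sum_{m\ge2}(m-1)!\,\mathrm{ch}_m(I_{Z_a})\,(x-\mathbf v_a)^{-m}.$$
On the fixed loci, $\mathrm{ch}_m(I_{Z_a})$ is divisible by $z^{m-j_a-1}$ for large $m$. So only finitely many $m$ contribute to the coefficient of $z^0$ at a given order in $q$. Each term with $m\ge2$ is a derivative. This proves (4.2).

For (R1), put $K_U=K-z$. Consider the nested Hilbert scheme of pairs $Z_a\subset Z_a'$ whose lengths differ by one. Let $\xi$ be the first Chern class of the line bundle $\mathcal M_a\otimes I_{Z_a}/I_{Z_a'}$. Let $\pi$ and $\pi'$ be the maps to $U^{[\mathbf j]}\times U$ and $U^{[\mathbf j+e_a]}\times U$.

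Choose two-term locally free resolutions of the universal ideals. The nested scheme is a regular zero locus in the associated projective bundle over the first space, and in the dual one over the second [MN, Propositions 6.5 and 6.6]. Hence, for $\phi$ regular at $v_a$,
$$\pi_*\phi(\xi)=\mathrm{Res}_a\frac{\phi(x)}{Y_a(x)},\qquad\pi'_*\phi(\xi)=\mathrm{Res}_a\,\phi(x)\,Y_a(x+K_U).$$

By Serre duality and (3.3), replacing $Z_a$ by $Z'_a$ multiplies the integrand of $Z(t)$ by
$$-\frac{\widetilde{\mathbf P}(\xi)}{\prod_{b\ne a}Y_b(\xi)\,Y_b(\xi+K_U)},\qquad
\widetilde{\mathbf P}(x)=c_{x+K_U}(E)\exp\frac{\mathbf t'(x+\frac K2-z)-\mathbf t'(x+\frac K2)}z .$$
Multiply the integrand for $Z'_a$ by $\gamma\,\xi^i\prod_{b\ne a}Y_b(\xi+K_U)$, with $\gamma\in H^*(C)$ and $i\ge0$. Integrate it over the nested scheme, once through $\pi$ and once through $\pi'$. Then sum over $a$ and $\mathbf j$. We find that the insertion in $Z(t)$ of
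$$\sum_a\mathrm{Res}_a\int_C\gamma\,x^i\Big(Y(x+K_U)+q\,\frac{\widetilde{\mathbf P}(x)}{Y(x)}\Big)$$
gives zero. The sum of the residues is the coefficient of $x^{-1}$ at infinity. At $z=0$ we have $\widetilde{\mathbf P}(x)=\mathbf P(x+K/2)$. Translating $x$ by $-K/2$ gives (R1). ∎

### 4.3 Calculation on the spectral curve

We apply $\nu$ to all series and omit it from the notation. Put $\partial_a=\partial/\partial v_a$ and
$$\Upsilon_a=e^{\partial_a\mathcal E_0}\prod_{b\ne a}\frac{e(W_{ab})\,e(V_{ba})}{e(V_{ab})}.$$
It is a unit of $\widehat{\mathcal R}[[q,t]]$. By (2.1),
$$e(W_{aa})=\eta_a^{\,n_a+1-g}e^{-\theta_a/\eta_a},$$
where $\theta_a$ is the theta class on the $a$-th factor of $\mathbf J$.

**Proposition 4.3.** *For every $i\ge0$,*
$$\mathrm{Res}_a\,x^iQ^+=(-1)^{n+1}q^{-k-m_a}\,e(W_{aa})\,\Upsilon_a\cdot\mathrm{Res}_a\,x^iQ^-.$$

*Proof.* The coefficients of both sides are rational in $v$ and $\lambda$. So we may give the $v_a$ and $\lambda_b$ pairwise distinct complex values, and work modulo a power of $(t)$. All coefficients then lie in a finite-dimensional local algebra $B$. Choose disjoint closed discs $\Delta_a$ around the $v_a$ which avoid the $\lambda_b$. Write $\oint_a=\frac1{2\pi\sqrt{-1}}\int_{\partial\Delta_a}$.

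*Step 1: convergence.* By Subsection 4.1, $\mathbf T$ depends polynomially on $(\mathbf A,q)$, and equals $\mathbf A$ at $q=0$. Solve the quadratic equation (4.1) for small $q$ and for $\mathbf A$ near $\prod(x-\mathbf v_b)$. This shows that $\mathbf y$ and $Y$ are holomorphic in $(x,\mathbf A,q)$ for $x$ outside the open discs.

By (4.2), $\oint_a\log\big(Y/\prod_b(x-\mathbf v_b)\big)dx=0$ for all $a$. At $q=0$, the differential of these $r$ equations is
$$\delta\mathbf A\mapsto\Big(\delta\mathbf A(\mathbf v_a)\Big/\prod_{b\ne a}(\mathbf v_a-\mathbf v_b)\Big)_a ,$$
which is invertible. By the implicit function theorem, all our series converge for small $q$. In particular $\mathrm{Res}_a=\oint_a$.

*Step 2: primitives.* Put $\boldsymbol\lambda_b=c_1(L_b)-K/2$ and
$$\Theta=\sum_bh(x-\mathbf v_b)+\varphi+\frac K2\log(1-\rho),\qquad\Theta_P=\sum_bh(x-\boldsymbol\lambda_b)-\mathbf t'(x).$$
Then $\Theta'=\log\mathbf y$ and $\Theta_P'=\log\mathbf P$. Put $\Psi=\exp\int_C\Theta(x-\mathbf c)$ and $\Psi_P=\exp\int_C\Theta_P(x-\mathbf c)$. By (2.1), (2.2) and (4.2),
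$$Q^+=\sqrt D^{\,g-1}\,\Psi/\Psi_P,\qquad Q^-=\sqrt D^{\,g-1}/\Psi.\tag{4.3}$$

Let $q$ be small and nonzero. Over $\Delta_a$, equation (4.1) defines a smooth curve $\boldsymbol\Sigma_a$ over $B$. It is an annulus, doubly covering $\Delta_a$ with two ramification points. We denote the involution by a bar, so that $\bar{\mathbf y}=q\mathbf P/\mathbf y$. The form $dx/(\mathbf y-\bar{\mathbf y})$ is holomorphic. An anti-invariant holomorphic function is $\mathbf y-\bar{\mathbf y}$ times a holomorphic function on $\Delta_a$.

Our functions are given on one boundary circle of $\boldsymbol\Sigma_a$. There the function
$$G_a=\Theta-(x-\mathbf v_a)\Theta'$$
is single-valued, and $dG_a=-(x-\mathbf v_a)\,d\mathbf y/\mathbf y$. So $G_a$ extends holomorphically to $\boldsymbol\Sigma_a$. Comparing differentials, we obtain a constant $\mathsf c_a$ with
$$G_a+\bar G_a=\Theta_P-(x-\mathbf v_a)\Theta_P'+\mathsf c_a.\tag{4.4}$$

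*Step 3: the constant.* We have $\oint_a(G_a-\bar G_a)\,dx/(\mathbf y-\bar{\mathbf y})=0$. Eliminate $\bar G_a$ by (4.4). The resulting identity shows that $\mathsf c_a$ is holomorphic at $q=0$. At $q=0$ the integral is a residue at $x=\mathbf v_a$, and gives
$$\mathsf c_a|_{q=0}=2\sum_{b\ne a}h(\mathbf v_a-\mathbf v_b)-\Theta_P(\mathbf v_a).\tag{4.5}$$

Let a dot denote $q\partial_q$ at fixed $x$. Differentiating (4.1) gives
$$d\dot\Theta=\frac{(\dot{\mathbf T}-\bar{\mathbf y})\,dx}{\mathbf y-\bar{\mathbf y}},\qquad\partial_a\log\mathbf y=\frac{\partial_a\mathbf T}{\mathbf y-\bar{\mathbf y}}.$$
Thus $\dot\Theta$ is holomorphic on each $\boldsymbol\Sigma_b$. By (4.4), the function $2\dot\Theta-x+\mathbf v_b-\dot{\mathsf c}_b$ is anti-invariant there. Its product with $\partial_a\log\mathbf y$ is therefore holomorphic on $\Delta_b$. Since $\oint_b\partial_a\log\mathbf y\,dx=-\delta_{ab}$, we obtain
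$$\mathbf v_a-\dot{\mathsf c}_a=\sum_b\oint_b(2\dot\Theta-x)\,\partial_a\log\mathbf y\,dx.$$

Put $\ell=\log(1-\rho)$. After an integration by parts, the term $\frac K2\ell$ of $\Theta$ contributes to the integrand
$$\frac K2\big(q\partial_q\log\rho\cdot\partial_a\ell-q\partial_q\ell\cdot\partial_a\log\rho\big).$$
This vanishes, because $\ell$ is a function of $\rho$. So the integrand may be replaced by $(2\dot\varphi-x)\,\partial_a\log Y$.

Now move the contour to infinity, where $\dot\varphi$ and $\partial_a\log Y$ are $O(x^{-1})$. The integral equals $\partial_a\nu(\mathrm{ch}_2\,\mathcal S)$. By (4.2), $\int_C\dot{\mathsf c}_a=\partial_a\dot{\mathcal E}_0$. Together with (4.5) and Lemma 3.3, this gives
$$\int_C\mathsf c_a=\partial_a\mathcal E_0+\int_C\Big(2\sum_{b\ne a}h(\mathbf v_a-\mathbf v_b)-\sum_bh(\mathbf v_a-\boldsymbol\lambda_b)\Big).$$

We exponentiate, using (2.1) and $\exp\int_C(h(\mathbf w)+h(-\mathbf w))=(-1)^{\deg\mathbf w}$. The exponent of the resulting sign is
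$$\sum_b(\deg L_b+1-g-m_a)+\sum_{b\ne a}(m_a-m_b+1-g)\equiv n+1-g\pmod 2.$$
Hence
$$\exp\int_C\mathsf c_a=(-1)^{n+1-g}\,e(W_{aa})\,\Upsilon_a.\tag{4.6}$$

*Step 4: continuation through the annulus.* Let $\Sigma_a$ be the annulus defined by the $H^0(C)$-component of (4.1). Write $\Theta=(x-\mathbf v_a)\log\mathbf y+G_a$. Since $\int_C(x-\mathbf c-\mathbf v_a)=-k-m_a$ is an integer, $\Psi$ is single-valued on $\Sigma_a$ away from the ramification points. By (4.4),
$$\Psi\bar\Psi=q^{-k-m_a}\,\Psi_P\exp\int_C\mathsf c_a.\tag{4.7}$$

Near a ramification point, $p=\log\mathbf y$ is a coordinate. There $\Theta=xp-\mathbf H(p)$, where $\mathbf H$ is holomorphic and $\mathbf H'(p)=x$. Thus $\Theta(x-\mathbf c)$ is the critical value in $p$ of
$$(x-\mathbf c)p-\mathbf H(p)=xp-H_0(p)+H_1(p)+H_2(p),$$
where $H_m$ lies in the $H^m(C)$-component. Taking the critical value, we get
$$\log\Psi=\int_CH_2+\frac{\int_C(H_1')^2}{2H_0''}\qquad\text{at }p=\log y .$$
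Here $H_0''=dx/dp$ is $\sqrt D$ times a unit. The numerator is a sum of $g$ products of two odd elements, so its $(g+1)$-st power vanishes. Hence $\sqrt D^{\,g}\Psi$ is holomorphic.

By (4.3), $x^iQ^+dx$ therefore extends to a holomorphic form on $\Sigma_a$. By (4.3) and (4.7), on the other boundary circle it equals
$$(-1)^{g-1}q^{-k-m_a}\exp\Big(\int_C\mathsf c_a\Big)\,x^iQ^-dx .$$
The integrals over the two circles add up to zero. With (4.6), this proves the proposition. ∎

### 4.4 The second relation

**Lemma 4.4.** *Let $\phi\in\widehat{\mathcal R}[[q,t]]$, and suppose that $e(W_{aa})\phi$ has no negative power of $\eta_a$. Then $[(e(W_{aa})\Upsilon_a-s_a)\phi]\in z\mathcal T_F$.*

*Proof.* Put
$$\widetilde\Upsilon_a=\frac{Z(t)|_{\eta_a\mapsto\eta_a-z}}{Z(t)}\prod_{b\ne a}\frac{e(W_{ab})\,e(V_{ba}\chi)}{e(V_{ab})}.$$
By Lemma 3.3, it is a power series in $z$ with constant term $\Upsilon_a$. We claim that
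$$[e(W_{aa})\widetilde\Upsilon_a\phi]=s_a\,[\phi|_{\eta_a\mapsto\eta_a-z}].$$
For $d_a\ge1$, the term $\mathbf d$ on the left equals the term $\mathbf d-e_a$ on the right. This follows from the definition of $\Gamma_{\mathbf d}$.

It remains to see that the terms with $d_a=0$ vanish. For a power series $\alpha$ in $\eta_a$ with coefficients in $H^*(\mathrm{Pic}^{m_a}C)$, Poincaré's formula gives
$$\int_{C^{(n_a)}}\alpha=\int_{\mathrm{Pic}^{m_a}C}\mathrm{Res}_{\eta_a=0}\frac{\alpha}{e(W_{aa})}.$$
Such classes span $H^*(C^{(n_a)})$. By Poincaré duality, $\alpha$ is zero in cohomology whenever $\alpha/e(W_{aa})$ is also a power series. This applies to $e(W_{aa})\widetilde\Upsilon_a\phi$ and proves the claim. Reducing modulo $z\mathcal T_F$ gives the lemma. ∎

**Proposition 4.5.** *At $w=0$, the conditions (R1) and (R2) hold after applying $\kappa$.*

*Proof.* For (R1), use Lemma 4.2 and Corollary 3.6.

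For $k\ge2g-1$, the complex $R\Gamma(E\otimes\mathcal L)$ is a vector bundle, so its $c_x$ is a polynomial. By (4.2) and (4.3), the coefficients of $\nu(Q^\pm)$ in $(q,t)$ are then rational functions of $x$ with poles only at the $v_a$.

Let $f$ be a Künneth component of the coefficient of $x^{-i-1}$ in (R2). Let $\phi_a$ be the same component of $\mathrm{Res}_a\,x^i\nu(Q^-)$. Proposition 4.3 gives
$$\nu(f)=(-1)^{n+1}\sum_aq^{-k-m_a}\big(e(W_{aa})\Upsilon_a-s_a\big)\phi_a .$$
It also shows that $e(W_{aa})\phi_a$ has no negative power of $\eta_a$, because $\mathrm{Res}_a\,x^i\nu(Q^+)$ has coefficients in $\mathcal R$. Multiply $f$ by a large power of $q$, and apply Lemma 4.4 and Corollary 3.6. ∎

### 4.5 Completeness of the relations

Let $\mathcal B$ be the quotient of $\mathbb A\otimes\mathbb C$ by the generators of $\mathcal I$ at $s=w=0$, $q=1$.

**Proposition 4.6.** *The algebra $\mathcal B$ is a quotient of $\prod_{n_1+\cdots+n_r=n}\bigotimes_aH^*(C^{(n_a)},\mathbb C)$.*

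*Proof.* Put $\mathbf u=\mathbf y/\mathbf P$, and let $u=y/x^r$ be its $H^0(C)$-component. Over $\mathcal B$, the series $Q^+=Q^+_k$ is a monic polynomial of degree $n$ for all large $k$. By (2.2),
$$\partial_x\log Q_k^+=(g-1)\,\partial_x\log\sqrt D+\int_C\log\mathbf u(x-\mathbf c),\qquad Q^+_{k+1}=Q^+_k/u.\tag{4.8}$$

*Step 1: the closed points.* At a closed point of $\mathcal B$, the second equality shows that $u$ is a rational function without zeros in $\mathbb C$. Since $u(\infty)=1$, we get $u=1$. So $y=x^r$ at every closed point.

We have $\mathbf T=\mathbf A+1$. Write $\mathbf A=\mathbf P+\boldsymbol\delta$, where $\deg_x\boldsymbol\delta<r$. By the previous paragraph, the coefficients of $\boldsymbol\delta$ are nilpotent in $H^*(C)\otimes\mathcal B$. Equation (4.1) reads $(\mathbf u-1)(\mathbf P-\mathbf u^{-1})=\boldsymbol\delta$. Solving it by iteration gives
$$\log\mathbf u=\frac{\boldsymbol\delta}{\mathbf P-1}+\sum_{m\ge2}\frac{\boldsymbol\delta^m\,\pi_m(\mathbf P)}{(\mathbf P-1)^{2m-1}},$$
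where the $\pi_m$ are universal polynomials. The sum is finite. So $\log\mathbf u$ is a rational function whose poles are at the $r$-th roots of unity $\varepsilon_1,\dots,\varepsilon_r$. Likewise $\sqrt D/(x^r-1)-1$ is a nilpotent rational function with poles only there.

Let $\mathbf b_a$ be the residue of $\log\mathbf u$ at $\varepsilon_a$. The map $\boldsymbol\delta\mapsto(\mathbf b_a)$ is given by power series over $\mathbb C[\mathrm{pt}]/(\mathrm{pt}^2)$. Modulo $\mathrm{pt}$, its linear part is $\boldsymbol\delta\mapsto(\boldsymbol\delta(\varepsilon_a)/r\varepsilon_a^{r-1})$, which is invertible. So the map has a formal inverse, and the Künneth components of the $\mathbf b_a$ generate $\mathcal B$.

The $H^0(C)$- and $H^1(C)$-components of $\mathbf b_a$ are nilpotent. By (4.8), at a closed point we have
$$Q_k^+=\prod_a(x-\varepsilon_a)^{n_a},\qquad n_a=g-1+\int_C\mathbf b_a ,$$
modulo classes of positive degree on $\mathrm{Pic}^k(C)$. Thus a closed point is determined by a tuple $\mathbf n$ of non-negative integers with sum $n$. Hence $\mathcal B$ is a finite product of local Artin algebras $\mathcal B_{\mathbf n}$.

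*Step 2: the local factors.* Work over $\mathcal B_{\mathbf n}\otimes H^*(\mathrm{Pic}^kC)$. By Hensel's lemma, $Q_k^+=\prod_aQ_{k,a}$, where $Q_{k,a}$ is monic and congruent to $(x-\varepsilon_a)^{n_a}$. The logarithmic derivative of $Q_{k,a}$ is the polar part of (4.8) at $\varepsilon_a$. Comparing residues gives $\int_C\mathbf b_a=n_a+1-g$ in $\mathcal B_{\mathbf n}$.

Fix $a$, and put $\xi=x-\varepsilon_a$. In a symplectic basis $\gamma_i,\gamma_i'$ of $H^1(C)$, write
$$\mathbf b_a=\eta+\sum_i(\beta_i\gamma_i+\beta_i'\gamma_i')+(n_a+1-g)\,\mathrm{pt},\qquad-\mathbf c=\sum_i(\zeta_i\gamma_i+\zeta_i'\gamma_i')-k\,\mathrm{pt}.$$
Give weight one to $\xi$, $k$, $\zeta_i$ and $\zeta_i'$. Integrating the polar part of (4.8), we obtain
$$\xi^{-n_a}Q_{k,a}=\exp\Big(\int_C\mathbf b_a\log(1-\mathbf c/\xi)+\text{terms of negative weight}\Big).$$
For $N>n_a$, the coefficient of $\xi^{-N}$ on the right is a polynomial in $k$ which vanishes for all large $k$. So it vanishes identically, and we may separate the weights. The part of weight zero is
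$$e^{-k\eta/\xi}\prod_{i=1}^g\Big(1+\frac{\beta_i'\zeta_i-\beta_i\zeta_i'}{\xi}+\frac{(\eta-\beta_i\beta_i')\,\zeta_i\zeta_i'}{\xi^2}\Big).$$
Hence, for disjoint subsets $I,I',I''$ of $\{1,\dots,g\}$,
$$\eta^m\prod_{i\in I}\beta_i\prod_{i\in I'}\beta_i'\prod_{i\in I''}(\eta-\beta_i\beta_i')=0\qquad\text{if }m+|I|+|I'|+2|I''|>n_a .$$
These are Macdonald's defining relations for $H^*(C^{(n_a)})$ [Mac, (6.3)]. So $\mathcal B_{\mathbf n}$ is a quotient of $\bigotimes_aH^*(C^{(n_a)},\mathbb C)$. ∎

### 4.6 Proof of Theorem 4.1

Put $\lambda=0$. We first pass from the parameters $t$ to the potential $\Phi$. Let $f(t,p)$ be one of the relations of Proposition 4.5, multiplied by a power of $q$ to clear denominators.

By (3.4), the series $f_\alpha(z\partial_t)I(t)$ form a basis of $M(\tau)H^*(X)[z][[q,s,t]]$. Hence some operator $f(t,z\partial_t)+z\tilde f(t,z\partial_t,z)$ annihilates $I(t)$.

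Conjugate this operator by $e^{\Phi(z\partial_t)/z}$. This replaces $t_i$ by $t_i+(\partial\Phi/\partial p_i)(z\partial_t)$, and gives an operator which annihilates $I(t,w)$. Put $t=0$ and apply (3.4). We obtain
$$\kappa\big(f(\partial\Phi/\partial p,\,p)\big)=0.$$
Thus $\kappa(Y)$ is the unique solution of (R1) with polynomial part $\kappa(\mathbf A)$, and $\kappa(\mathcal I)=0$.

Modulo $(q,s,w)$, the map $\kappa$ is the surjection $\mathbb A\to H^*(X)$. By homogeneity it is surjective modulo $(s,w)$. By completeness,
$$\kappa:\mathbb A[q][[s,w]]\to H^*(X)[q][[s,w]]$$
is surjective.

In particular $\mathcal B$ surjects onto an algebra of dimension $\dim H^*(X)=\sum_F\dim H^*(F)$. By Proposition 4.6, the dimension of $\mathcal B$ is at most this number. So this surjection and that of Proposition 4.6 are both isomorphisms. A graded $\mathbb Q[q^{\pm1}]$-module is free, so the map of the theorem is an isomorphism modulo $(s,w)$.

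The target of this map is free over $\mathbb Q[q^{\pm1}][[s,w]]$. Hence its kernel $\mathcal N$ satisfies $\mathcal N=(s,w)\mathcal N$. The source is noetherian and $(s,w)$-adically complete, so $\mathcal N=0$. The last assertion follows because the quantum ring has no $q$-torsion. ∎

### 4.7 The fibrewise ring

At $s=0$, the small quantum product counts the rational curves contracted by $X\to C^{(n)}$. Denote this $\mathbb Q[q]$-algebra by $QH^*_{\rm fib}(X)$. If $n$ is less than the gonality of $C$, then $C^{(n)}$ contains no rational curve, and $QH^*_{\rm fib}(X)$ is the full small quantum cohomology ring.

**Corollary 4.7.** *The ring $QH^*_{\rm fib}(X)[q^{-1}]$ is presented by (1.1) and (1.2) with $s=0$. Moreover there is a ring isomorphism*
$$QH^*_{\rm fib}(X)|_{q=1}\otimes\mathbb C\ \simeq\prod_{n_1+\cdots+n_r=n}H^*\big(C^{(n_1)}\times\cdots\times C^{(n_r)},\mathbb C\big).$$

*Proof.* By Theorem 3.5, $\tau=0$ when $s=w=0$. So the first assertion follows from Theorem 4.1. The second is the isomorphism of Proposition 4.6 established in Subsection 4.6. ∎
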